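\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\case}[1]{\medskip\emph{Case} (#1):}

\begin{document}

\title[Block-transitive Steiner $3$-designs]
{Classification of block-transitive Steiner $3$-designs\\ of even block size or of non-affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{Steiner $3$-design} is a $3-(v,k,1)$ design.

By means of the classification of finite simple groups we determine all block-transitive Steiner $3$-designs, except when $k$ is odd and the group is of affine type. The only ones that are not flag-transitive are the Suzuki--Tits inversive planes. In particular, for even $k$ every block-transitive group is flag-transitive. This extends M.~Huber's classifications of flag-transitive Steiner quadruple systems and Steiner $3$-designs, and it completes the almost simple case of the block-transitive problem.
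\end{abstract}

\maketitle

\section{Introduction}

Steiner systems with a flag-transitive automorphism group are by now well understood. Buekenhout et al.~\cite{BDDKLS} dealt with the $2-(v,k,1)$ designs, up to the one-dimensional affine case. Huber classified the flag-transitive Steiner quadruple systems~\cite{Hub01}, and later all flag-transitive $3-(v,k,1)$ designs~\cite{Hub05}. Both of his proofs start from the fact that the group is $2$-transitive on points.

Under the weaker assumption of block-transitivity this starting point is lost, and the classification has remained open. Mann and Tuan~\cite{MT} showed that the group is point-primitive, and Gan and Liu~\cite{GL} that it is affine or almost simple. Lan, Liu and Yin settled the alternating groups~\cite{LLY1} and the exceptional groups of Lie type~\cite{LLY2}, apart from two actions of $G_2(q)$. The stronger assumption of block-primitivity is studied in~\cite{Zhang}.

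In this article we treat the classical groups, the sporadic groups and the two actions of $G_2(q)$, as well as the affine groups when $k$ is even.

\smallskip

A \emph{Steiner $3$-design} $\D=(X,\B)$ consists of a set $X$ of $v$ \emph{points} and a set $\B$ of $b$ subsets of size $k$, the \emph{blocks}, such that any three points lie in exactly one block. It is \emph{non-trivial} if $3<k<v$. For $k=4$ it is a \emph{Steiner quadruple system}. A group $G\leq Aut(\D)$ is \emph{block-transitive} if it is transitive on $\B$, and \emph{flag-transitive} if it is transitive on the pairs $(x,B)$ with $x\in B\in\B$.

We prove

\begin{thm}\label{main}
Let $\D$ be a non-trivial Steiner $3$-design and let $G\leq Aut(\D)$ be block-transitive. Then one of the following holds:
\begin{enumerate}
\item[\emph{(1)}] $G$ is flag-transitive. Hence, by~\cite{Hub05}, $\D$ is
\item[] (i) the $3-(2^d,4,1)$ design of points and planes of $AG(d,2)$, $d\geq3$, or
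\item[] (ii) the $3-(q^e+1,q+1,1)$ design whose blocks are the images of $GF(q)\cup\{\infty\}$ under $PGL(2,q^e)$, where $q\geq3$ and $e\geq2$, or
\item[] (iii) the $3-(q+1,4,1)$ extension of the Netto triple system, $q\equiv7\pmod{12}$, or
\item[] (iv) the Witt $3-(22,6,1)$ design.
\smallskip
\item[\emph{(2)}] $\D$ is the Suzuki--Tits inversive plane, a $3-(q^2+1,q+1,1)$ design with $q=2^{2a+1}\geq8$, and $Sz(q)\leq G\leq Aut(Sz(q))$.
\smallskip
\item[\emph{(3)}] $k$ is odd, $v=p^d$, and $G$ is a primitive affine group whose translations act semiregularly on the blocks. Moreover, either $p=2$ and $k\equiv3\pmod4$, or $p\geq5$ and $v-2$ divides $k(k-1)(k-2)$.
\end{enumerate}
\end{thm}

All designs in (1) and (2) are block-transitive. So the classification is complete whenever $k$ is even, or $v$ is not a prime power, or $G$ is not affine. Since $k$ is odd in (2) and (3), we obtain

\begin{cor}
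A block-transitive automorphism group of a non-trivial Steiner $3$-design with even block size is flag-transitive. In particular, the main theorem of~\cite{Hub01} remains true with ``block-transitive'' in place of ``flag-transitive''.
\end{cor}

We do not classify the designs in (3). This case does occur, for a subgroup $17{:}8$ of the group of the $3-(17,5,1)$ design in (1)(ii); see Section~3.1. We know of no other example. However, our arguments do not exclude, for instance, a $3-(107,7,1)$ design with group $107{:}53$.

\section{Preliminaries}

From now on $\D$ is a non-trivial Steiner $3$-design, $G\leq Aut(\D)$ is block-transitive, $x\in X$ and $H=G_x$. Two points lie in $\lambda$ blocks and one point lies in $r$ blocks, where
\[\lambda=\frac{v-2}{k-2},\qquad r=\frac{\lambda(v-1)}{k-1},\qquad bk=vr.\]
Fisher's inequality for the derived design gives $\lambda\geq k-1$. Thus
\[r\geq v-1,\qquad (k-1)(k-2)\leq v-2,\qquad k\leq\sqrt v+\tfrac32 .\]
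An automorphism which leaves a $3$-subset invariant fixes the block containing it. We use this without comment.

We rely on the following known results.

\begin{thm}\label{known}
\begin{enumerate}
\item[\emph{(a)}] \emph{(\cite{MT},\,\cite{GL})} $G$ is point-primitive, and is affine or almost simple.
\item[\emph{(b)}] \emph{(\cite{LLY1})} If the socle of $G$ is alternating, then $G$ is flag-transitive.
\item[\emph{(c)}] \emph{(\cite{LLY2})} Let the socle $N$ of $G$ be an exceptional group of Lie type or the Tits group. Then either $N=Sz(q)$ and $\D$ is a $3-(q^2+1,q+1,1)$ design, or $N=G_2(q)$ with $q>10^5$ and $N_x$ is $SL(3,q).2$ or $SU(3,q).2$.
\item[\emph{(d)}] \emph{(\cite{Lue})} There is exactly one $3-(q^2+1,q+1,1)$ design admitting $Sz(q)$, the Suzuki--Tits plane, and $Sz(q)$ is block-transitive on it.
\end{enumerate}
\end{thm}

The role that $r$ plays for flag-transitive groups is taken over by
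\[R:=r/\gcd(r,k).\]
The next lemma sharpens divisibility conditions of~\cite{GL} and~\cite{LLY2}. We shall use it much as Saxl~\cite{Saxl} uses the corresponding conditions for linear spaces.

\begin{lem}\label{div}
\begin{enumerate}
\item[\emph{(a)}] Let $\Omega$ be a finite $H$-set with an $H$-equivariant map to the pairs $(y,z)$ for which $x,y,z$ are distinct. Then $R$ divides $|\Omega|$. In particular, $R$ divides $[H:K]$ if $K\leq H$ fixes at least three points, and $R$ divides $[H:C_H(Y)]$ if $Y\leq G$ and $|x^Y|\geq3$.
\item[\emph{(b)}] $R^2\geq v-1$.
\item[\emph{(c)}] $R$ divides $(v-1)(v-2)$, and $R$ is odd if $4\mid v$. Every prime divisor of $(v-1)(v-2)$ greater than $\sqrt v+\frac32$ divides $R$, and hence $|H|$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Each $H$-orbit on $\Omega$ maps equivariantly onto an $H$-orbit of blocks $B$ through $x$. As $v|H|=b|G_B|$, the latter has length $[G_B:H_B]\,r/k$, which is a multiple of $R$.

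(b) If $\lambda\geq k$, then $v-1\geq(k-1)^2$, and so
\[R^2\geq\frac{\lambda^2(v-1)^2}{k^2(k-1)^2}\geq v-1.\]
If $\lambda=k-1$, then $r=v-1=k^2-3k+3$ and $\gcd(r,k)$ divides $3$. So $R\geq(v-1)/3$, which suffices unless $v=8$. In that case $R=7$.

(c) $R$ is the numerator of $(v-1)(v-2)/k(k-1)(k-2)$ in lowest terms.
\end{proof}

For a positive integer $M$, let $M^*$ be obtained from $M$ by deleting all odd prime factors which divide $v$, and also all factors $2$ if $4\mid v$. Thus
\begin{equation}\label{star}
R\mid M\quad\Longrightarrow\quad (M^*)^2\geq v-1 .
\end{equation}
We say that $v$ has a \emph{large prime} if $(v-1)(v-2)$ has a prime divisor greater than $\sqrt v+\frac32$ which does not divide $|H|$. By Lemma~\ref{div}(c) this is impossible.

The first inequality below is the analogue of a familiar bound for linear spaces (cf.~\cite{CS}; see also~\cite{GL}).

\begin{lem}\label{fix}
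If $1\neq g\in G$ fixes exactly $f\geq1$ points, then
\[f\leq\lambda+k-3,\qquad k-2<2v/f,\qquad f^3\leq8Rv.\]
\end{lem}

\begin{proof}
Let $g$ fix $w$ and move $y$. The $\lambda$ blocks through $w$ and $y$ partition the other $f-1$ fixed points. A block containing two of these is fixed by $g$, so it contains $y^g$. There is at most one such block, and therefore $f-1\leq(\lambda-1)+(k-3)$.

Since $k-1\leq\lambda$, it follows that $f\leq2\lambda(k-2)/(k-1)$. This gives the second inequality. It also gives the third, because
\[Rv\geq\frac{rv}k\geq\frac{\lambda^3(k-2)^2}{k(k-1)}\geq\frac{\lambda^3(k-2)^3}{(k-1)^3}.\qedhere\]
\end{proof}

\begin{lem}\label{var}
Let $\Gamma$ be a $G$-invariant irreflexive relation on $X$ of valency $d>0$. If some block $B$ contains three points $w$ with $\Gamma(w)\cap B=\emptyset$, then $d<(v-1)/4$.
\end{lem}

\begin{proof}
Put $\pi=d/(v-1)$ and $a_w=|\Gamma(w)\cap B|$ for $w\in B$. All blocks are equivalent, so counting pairs and triples yields
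\[\sum a_w=k(k-1)\pi,\qquad \sum a_w(a_w-1)=\frac{vd(d-1)}b\leq k(k-1)(k-2)\pi^2 .\]
At most $k-3$ of the $a_w$ are non-zero. By the Cauchy--Schwarz inequality,
\[k(k-1)\pi\leq(k-3)\bigl(1+(k-2)\pi\bigr).\]
Hence $\pi\leq(k-3)/(4k-6)<\frac14$.
\end{proof}

Part (b) of our last lemma refines an observation of Gan and Liu~\cite{GL}.

\begin{lem}\label{three}
Suppose that $G$ is not flag-transitive.
\begin{enumerate}
\item[\emph{(a)}] Some $3$-subset of $X$ is not permuted cyclically by any element of $G$.
\item[\emph{(b)}] If an element of order $3$ of $G$ fixes no point, then $G_B$ has exactly two orbits on $B$, both of odd length. Moreover, $v\equiv18\pmod{24}$ and $G$ has rank at most $3$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Otherwise any two points of $B$ lie in the same $G_B$-orbit.

(b) The blocks fixed by the element partition $X$. So $k\mid v$ and $3\mid v$, and $\gcd(r,k)$ divides $2$. Counting flags shows that each $G_B$-orbit on $B$ has length divisible by $k/\gcd(r,k)$. Hence $r$ and $k$ are even, and there are two orbits of length $k/2$.

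Now $\lambda$ is even, so $4$ divides $\lambda(k-2)=v-2$. As $k\mid v$, we get $k\equiv2\pmod4$, and then $v\equiv2\pmod8$. Finally, $H$ has two orbits on the blocks of the derived design. By Block's lemma~\cite{Block} it has at most two orbits on the points of that design.
\end{proof}

\section{Proof of the theorem}

We assume that $G$ is not flag-transitive and go through the possibilities left by Theorem~\ref{known}(a).

\subsection{Affine case}
Let $T$ be the translation group. We identify it with $X$, so that $v=p^d$.

Suppose that a block $B$ is fixed by a translation $u\neq0$, and let $y,y'\in B$. If $p$ is odd, both $B$ and $B+y'-y$ contain $y',y'+u,y'+2u$. If $p=2$ and $y'\notin\{y,y+u\}$, both contain $y,y+u,y',y'+u$. In either case the two blocks coincide. So $T_B$ is transitive on $B$ and $G$ is flag-transitive, contrary to our assumption.

Thus $T$ is semiregular on $\B$, and
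\[R=\frac bv=\frac{(v-1)(v-2)}{k(k-1)(k-2)}\]
is an integer. We have $p\neq3$, since every element of order $3$ fixes a block. If $p=2$, then $4\nmid k(k-1)(k-2)$, that is, $k\equiv3\pmod4$. If $p\geq5$, then $k$ is odd because $k-2$ divides $v-2$. Moreover, taking $x=0$ and the map $y\mapsto(y,-y)$ in Lemma~\ref{div}(a), we get $R\mid v-1$. So $v-2$ divides $k(k-1)(k-2)$, and (3) holds.

\smallskip

For the example mentioned in the introduction, let $G=17{:}8$ be the normalizer of a Sylow $17$-subgroup of $P\Gamma L(2,16)$. It acts on the $68$ blocks of the $3-(17,5,1)$ design, and it is too small to be flag-transitive. Up to conjugacy, $G_\infty$ is generated by $h:y\mapsto y^2+c$, where $c$ has absolute trace $1$. A block fixed by $h^2$ contains $\infty$ and is fixed by $h^4:y\mapsto y+1$. So it consists of $\infty$ and a coset of $GF(4)$. This forces $c^2+c\in GF(4)$, contrary to the choice of $c$. Hence block stabilizers have order at most $2$, and $G$ is block-transitive.

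\subsection{Semisimple case}
Let $N$ be the simple socle of $G$. By Theorem~\ref{known}(b), $N$ is not alternating. We show that (2) holds. For groups of Lie type we write $q=p^e$. The sign $\eps=+$ refers to linear groups and $\eps=-$ to unitary groups.

\case{1} $N$ is an exceptional group of Lie type.

If $N=Sz(q)$, then (2) holds by Theorem~\ref{known}(c),(d). Otherwise $N=G_2(q)$ with $q>10^5$, $N_x=SL^\eps(3,q).2$ and $v=q^3(q^3+\eps)/2$.

A long root subgroup $K\cong SL(2,q)$ of $N_x$ is centralized by a short root subgroup $SL(2,q)$ not contained in $H$. So $K$ fixes at least three points, and $R$ divides $2eq^2(q^3-\eps)$. By Lemma~\ref{div}(c), $R\leq2e(q^3-\eps)$.

Of the $q^6-1$ long root elements of $N$, at least $(q^3-\eps)(q+\eps)$ lie in $N_x$. So each of them fixes at least $q^3(q+\eps)/2$ points. Lemma~\ref{fix} now gives $(q+\eps)^3<64e$, a contradiction.

\case{2} $N$ is sporadic.

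Here $|H|^2\geq v-1$, and all such maximal subgroups are known (see~\cite{Atlas}, \cite{Wil}, \cite{AB}). We apply~\eqref{star} with $M=\gcd(|H|,(v-1)(v-2))$ to each of them. The inequality holds only if $v$ is one of
\[11,\ 12,\ 22,\ 23,\ 24,\ 100,\ 2025,\ 2926,\ 306936,\]
or one of the following degrees, each of which has the large prime shown in brackets:
\begin{gather*}
55\,(53),\ 66\,(13),\ 77\,(19),\ 176\,(29),\ 253\,(251),\ 266\,(53),\ 275\,(137),\ 276\,(137),\\
330\,(47),\ 506\,(101),\ 672\,(67),\ 1045\,(149),\ 1100\,(157),\ 1288\,(643),\ 1540\,(769),\ 1596\,(797),\\
1782\,(137),\ 2058\,(257),\ 5600\,(509),\ 6156\,(1231),\ 17442\,(163),\ 47104\,(2243),\ 48600\,(2113).
\end{gather*}
For $v\leq24$ the group is $3$-transitive, against Lemma~\ref{three}(a). In the other four cases we list the $k\leq\sqrt v+\frac32$ with $k-2\mid v-2$. For each of them, either $r$ is not an integer or $R$ has the divisor shown, which does not divide $|H|$.
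\[\begin{array}{llll}
N&v&k&\text{divisor of }R\\\hline
J_2,\ HS&100&4,9&49\\
McL&2025&9,19&23\\
J_1&2926&4,6,19,36,45&13\\
Fi_{24}'&306936&4,45,85,88,168&157
\end{array}\]

\medskip

In the remaining cases $N$ is classical, with natural module $V$ of dimension $n$. We regard $PSL(3,2)$ as $PSL(2,7)$ and $PSU(4,2)$ as $PSp(4,3)$. By Aschbacher's theorem, $H$ lies in one of the geometric classes $\mathcal C_1,\dots,\mathcal C_8$ or in the class $\mathcal S$ of~\cite{KL}. The only exceptions are a few subgroups which arise from a graph automorphism of $Sp(4,2^e)$ or a triality of $P\Omega^+(8,q)$. These, and all maximal subgroups for $n\leq12$, are listed in~\cite[Chapter 8]{BHR}.

Using isomorphisms and automorphisms of $N$, we make the following identifications.
\begin{itemize}
\item We pass from $PSp(4,q)$, $q$ odd, to $\Omega(5,q)$, and from $PSL^\eps(4,q)$ to $P\Omega^\eps(6,q)$, for the following subgroups. The types $Sp(2,q)\wr S_2$, $Sp(2,q^2)$ and $Sp(4,q)$ become stabilizers of non-singular points. The types $GL^\pm(2,q)$ in $PSp(4,q)$ and $GL(2,q^2)$ in $PSL^\eps(4,q)$ become stabilizers of non-degenerate $2$-spaces. The $\mathcal C_6$-subgroups become of type $O(1,p)\wr S_n$.
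\item In $Sp(4,2^e)$ the types $Sp(2,q)\wr S_2$ and $Sp(2,q^2)$ become $O^\pm(4,q)$.
\item In $P\Omega^+(8,q)$, a triality turns the irreducible $\Omega(7,q)$ or $Sp(6,q)$ and the type $GL^\pm(4,q)$ into stabilizers of non-singular points and non-degenerate $2$-spaces. It turns the irreducible $P\Omega^-(8,\sqrt q)$ into a subfield subgroup and the $\mathcal C_6$-subgroups into $O(1,p)\wr S_8$. Alternating groups in $\mathcal S$ may be assumed to act on their deleted permutation modules.
\end{itemize}

\case{3} $N_x$ is parabolic.

(i) \emph{$G$ is $2$-transitive.} On the points of a projective space or line, $PSL(n,q)$ permutes every $3$-subset cyclically, against Lemma~\ref{three}(a).

Let $N=PSU(3,q)$ act on the isotropic points. A collinear triple is permuted cyclically by an element of $N$, since $N$ induces $PGL(2,q)$ on a secant. A non-collinear triple $\langle a_1\rangle,\langle a_2\rangle,\langle a_3\rangle$ is permuted cyclically by an isometry $a_i\mapsto c_ia_{i+1}$. Indeed, the conditions on the $c_i$ reduce to a single norm equation, which is solvable. So by Lemma~\ref{three}(a) we have $N\neq PGU(3,q)$, that is, $3\mid q+1$.

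Let $\omega$ be a primitive cube root of unity. The element $diag(1,\omega,\omega^2)$, taken in an orthonormal basis, fixes no point of $X$. Hence Lemma~\ref{three}(b) applies, and $q$ is odd. An involution of $N$ fixes precisely the $q+1$ points of a secant, and so it fixes a block $B$ through three of them. It has a fixed point in each of the two $G_B$-orbits on $B$, as these have odd length. So a collinear triple in $B$ meets both orbits. But this triple is permuted cyclically by an element of $G_B$, a contradiction.

(ii) \emph{$G$ is not $2$-transitive.} Let $P$ be a minimal parabolic subgroup of $N$ which shares a Borel subgroup with $N_x$ but does not lie in $N_x$. The \emph{line} $\ell=x^P$ has $s+1\geq3$ points. The group $S=O_p(P)$ fixes $\ell$ pointwise, and for each $w\in\ell$ it has index $s$ in a Sylow $p$-subgroup of $N_w$.

Let $\Gamma$ be the $N$-orbital of pairs in general position, that is, the one belonging to the longest element of the Weyl group. It is $G$-invariant. Let $d$ be its valency and $d_p$ the $p$-part of $d$. For $w\in\ell$, every $S$-orbit on $\Gamma(w)$ has length at least $d_p/s$. The block through three points of $\ell$ is $S$-invariant, so Lemma~\ref{var} shows:
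\begin{equation}\label{par}
d\geq(v-1)/4\quad\Longrightarrow\quad d_p/s\leq k-3 .
\end{equation}

We first check the hypothesis of~\eqref{par}. We have $d\geq|O_p(N_x)|$. Put $\phi(t)=\prod_{i\geq1}(1-t^{-i})^{-1}$, so that $\phi(2)<3.47$ and $\phi(3)<1.8$. For the $m$-spaces of a linear space, $v/d<\phi(q)$. For flags of type $(m,n-m)$, $v/d<\phi(q)^2$, and $v/d<4$ if $m=1$.

Now take the totally singular $m$-spaces of a polar space of rank $m+j$ over $GF(t)$. Here
\[v/d<\prod_{i=1}^{j}(1-t^{-i})^{-1}\prod_{i\geq j}(1+t^{-i-\kappa}),\]
where $\kappa=0$ for $O^+$, $\kappa\in\{\frac12,\frac32\}$ in the unitary case, and $\kappa\in\{1,2\}$ otherwise. For one family of maximal subspaces of $O^+$ the bound is halved. For the Borel subgroup of $Sp(4,q)$ we have $v=(q+1)^2(q^2+1)$ and $d=q^4$. For the triality-invariant parabolic $P_{134}$ of $P\Omega^+(8,q)$ we have $v=(q^4-1)^2(q^6-1)/(q-1)^3$ and $d=q^{11}$. Finally, the $1575$ singular lines of $\Omega^+(8,2)$ have $d=512$.

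Therefore $v-1>4d$ is possible only for $q=2$, and only in the cases below. In the table, $M$ is the number of pairs $(y,z)$ such that $x,y,z$ are distinct points of a line.
\[\begin{array}{llll}
N&X&d&M\\\hline
PSL(n,2)&\text{flags }(m,n-m),\ m\geq2&2^{m(2n-3m)}&4(2^m-1)(2^{n-2m}-1)\\
\Omega^+(2m+2,2)&m\text{-spaces},\ m\geq3&2^{m(m+3)/2}&4(2^m-1)\\
\Omega^+(2m+4,2)&m\text{-spaces},\ m\geq3&2^{m(m+7)/2}&18(2^m-1)\\
\Omega^+(8,2)&\text{cosets of }P_{134}&2^{11}&18
\end{array}\]
In each of these $M^2<4d$, so $v-1>4d$ would contradict Lemma~\ref{div}(a),(b). Hence $v-1\leq4d$ in all cases, and $d_p/s\leq k-3$.

Suppose that $N_x$ is conjugate to its opposite, so that $d=d_p$. Then
\[(d/s+1)(d/s+2)\leq(k-2)(k-1)\leq v-2<4d,\]
whence $d<4s^2\leq s^4$. This leaves only the points of a generalized quadrangle of order $(s,t)$ and the flags of $PG(2,q)$. In the first case $d/s=st$ and $v=(s+1)(st+1)$. In the second $d/s=q^2$ and $v=(q+1)(q^2+q+1)$. Both violate $(d/s+1)(d/s+2)\leq v-2$.

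Two families remain, both with $s=q$. First let $X$ consist of the $m$-spaces of a linear space, $2\leq m<n/2$. Then $d_p=q^{m^2}$. A transvection fixes every $m$-space which lies in its axis or contains its centre, and there are more than $v/q^m$ of these. By Lemma~\ref{fix}, $k-2<2q^m\leq d_p/s$, a contradiction.

Secondly, let $X$ be one family of maximal subspaces for $P\Omega^+(2m,q)$, with $m\geq5$ odd. Then $d_p=q^{(m-1)(m-2)/2}$. A long root element fixes every member of $X$ which meets its singular line. Two points of that line already account for more than $v/q^{m-1}$ members. So $k-2<2q^{m-1}\leq d_p/s$, again a contradiction.

\case{4} $X$ is an orbit of non-singular points of an orthogonal space ($n\geq5$) or a unitary space ($n\geq4$), or an orbit of quadratic forms of a symplectic space ($q$ even, $n\geq4$).

If $N=Sp(n,2)$, then $N$ has only two orbits on ordered triples of distinct points. Each is therefore invariant under cyclic shifts, against Lemma~\ref{three}(a). If $N=\Omega^\eta(2j,2)$, the pairs $(y,x+y)$ with $(x,y)=1$ give $R\mid2^{j-1}(2^{j-1}-\eta)$. As $v=2^{j-1}(2^j-\eta)$, this contradicts~\eqref{star}.

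Otherwise put $s=q^2$ in the unitary case and $s=q$ in the other cases, so that $s\geq3$. Let $0\neq a\in V$ be singular. Call $y\in X$ \emph{perpendicular} to $a$ if $(y,a)=0$ or, for forms, if $y(a)=0$. For such $y$, the $s$ points $\langle y+ca\rangle$, respectively $y+c(\,\cdot\,,a)^2$, form a \emph{tangent} with direction $a$. Two points lie on at most one tangent, and some pairs lie on none.

Fix a tangent $\ell$ through $x$ with direction $a$. Let $Q$ be the stabilizer of $x$ in the unipotent radical of $N_{\langle a\rangle}$. It has order $q^{n-3}$, $q^{2n-5}$ or $q^{n-2}$ in the orthogonal, unitary and symplectic case respectively. So $|Q|>\sqrt v>k-3$. The group $Q$ fixes $\ell$ pointwise and is semiregular on the points not perpendicular to $a$. Its other orbits are the remaining tangents with direction $a$.

The block $B$ through three points of $\ell$ is $Q$-invariant. Hence $B\setminus\ell$ is a union of tangents. It is not empty, for otherwise every block would lie in a tangent. So at least $k/2$ points of $B$ lie on tangents contained in $B$. Consequently $B$ contains at least
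\[\tfrac k2(s-1)(s-2)\geq k(s-2)\]
ordered triples of distinct points on a tangent.

On the other hand, let $d<v-1$ be the number of points joined to $x$ by a tangent. Each block contains exactly $vd(s-2)/b=kd(s-2)/r<k(s-2)$ such triples. This is a contradiction.

\medskip

From now on $N_x$ is not parabolic, so $p\mid v$, and we are not in Case (4).

\begin{lem}\label{meet}
Every element of order $3$ of $N$ is conjugate in $N$ to an element of $N_x$.
\end{lem}

\begin{proof}
Otherwise $G$ has rank at most $3$ and $v\equiv18\pmod{24}$, by Lemma~\ref{three}(b). The primitive actions of classical groups of rank at most $3$ are determined in~\cite{CKS} and~\cite{KaLi}. Apart from those in Cases (3) and (4) there are finitely many, and the only degree $\equiv18\pmod{24}$ among them is $162$, for $PSU(4,3)$. This has the large prime $23$.
\end{proof}

\case{5} $N=PSL(2,q)$, $q\geq7$, $q\neq9$.

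(i) \emph{$N_x$ is dihedral}, and $v=q(q\pm1)/2$. By Lemma~\ref{meet}, $N_x$ has a normal subgroup $Y$ of order $3$. It has $v$ conjugates and fixes only $x$.

Every block fixed by $Y$ contains $k-j$ points moved by $Y$, where $j\in\{0,1\}$ and $j\equiv k\pmod3$. So $Y$ fixes $(v-1)/(k-j)$ blocks, and $G_B$ contains $k(k-1)/\bigl((k-j)\lambda\bigr)$ conjugates of $Y$. If $j=0$, then $\lambda=k-1$ and $k$ divides $v-1=k^2-3k+3$, which is impossible. Hence $j=1$, $\lambda=k$ and $v-1=(k-1)^2$. In particular $4\nmid v$, so $q$ is odd.

Now $X$ is a class of involutions of $PGL(2,q)$, and $x$ commutes with $d=(q\mp1)/2$ others. A block contains $dk(k-1)/(v-1)=dk/(k-1)$ ordered commuting pairs. So $k-1$ divides $d$, although $d^2<v-1$.

(ii) \emph{$N_x$ is a subfield subgroup} over $GF(q_0)$, $q_0\geq3$. For $i=\pm1$ let $K_i$ be the intersection of $H$ with a cyclic subgroup of order $q_0+i$ of $PGL(2,q_0)$. Then $[H:K_i]$ divides $eq_0(q_0-i)$.

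The group $K_i$ is centralized by a maximal torus of $N$. The orbit of $x$ under this torus has at least three points, unless $q=25$ and $i=1$. So for $q\neq25$ we get $R\mid2eq_0$ and $R\leq2e$, against Lemma~\ref{div}(b). For $q=25$ we have $R\mid60$, $v=65$ and $k\in\{5,9\}$. But these values give $R=336$ and $R=8$.

(iii) \emph{$N_x$ is $A_4$, $S_4$ or $A_5$.} The condition $|H|^2\geq v-1$ leaves
\[v\in\{7,11,55,57,91,102,203,248,253,285,574,980,1711,1891,2982\}.\]
There is no non-trivial Steiner $3$-design on $7$ or $11$ points, and all other values have a large prime.

\case{6} $n\geq3$ and $H\notin\mathcal S$.

Choose an element $g$ of order $3$ as follows. If $p\neq3$, let $g$ have eigenvalues $\omega,\omega^{-1},1,\dots,1$ on $V$. If $p=3$, let $g$ have a single non-trivial Jordan block, of size $3$ in the orthogonal case and of size $2$ otherwise. Then $\dim[V,g]\leq2$, and by Lemma~\ref{meet} we may assume that $g$ fixes $x$.

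(i) \emph{Subgroups excluded by Lemma~\ref{meet}.} Let $H\in\mathcal C_3$ preserve an extension field of prime degree $s$. If $g$ is not linear over this field, then $s=3$ and $\dim[V,g]=2n/3$, so $n=3$. If $g$ is linear over it, then $s=2$, and $[V,g]$ has dimension $1$ over the extension. This forces $p\neq3$, and it is impossible in a symplectic or orthogonal group over the extension. So only the types $GL^\eps(1,q^3)$, $GL(n/2,q^2)$ and $GU(n/2,q)$ remain.

Let $H\in\mathcal C_4\cup\mathcal C_7$. An element permuting three tensor factors cyclically has $\dim[V,g]\geq4$. So $g=g_1\otimes g_2$ on $V_1\otimes V_2$, with $\dim V_1\geq2$ and $\dim V_2\geq3$. If neither factor is scalar, then $\dim[V,g]\geq3$. If one factor is scalar, every Jordan block of $g$ is repeated. Both are false.

Let $H\in\mathcal C_6$ with $n=s^m\geq5$, and let $E$ be the normal $s$-group. If $p\neq3$, the Brauer character of $V$ takes the value $n-3$ on $g$. The square of its absolute value is the trace of $g$ on $End(V)$, which is $0$ or $|C_{E/Z(E)}(g)|$. But $(s^m-3)^2$ is neither $0$ nor a power of $s$. If $p=3$, some commutator $[g,y]$ is a non-central element of $E$, so its eigenspaces have dimension $n/s$. Hence $n-n/s\leq2\dim[V,g]$. This leaves only $P\Omega^+(8,3)$, where we have passed to the type $O(1,3)\wr S_8$.

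For $p=3$ the groups $O(1,3)\wr S_n$ contain no long root element. This excludes them, and also their subgroup $2^3{\cdot}2^6.PSL(3,2)$ in $P\Omega^+(8,3)$. Finally, the subgroup $G_2(q)$ of $P\Omega^+(8,q)$ is centralized by a triality, while the class of $g$ is not invariant under triality.

\smallskip

To treat the other subgroups we need some notation. An \emph{atom} is a point together with a complementary hyperplane in a linear space, a non-singular point in a unitary space, and a non-degenerate $2$-space in a symplectic space. In the linear case, two atoms are \emph{orthogonal} if the point of each lies in the hyperplane of the other. Put
\[\rho_m=\frac{q^m-\eps^m}{q-\eps},\qquad \rho'_m=\frac{q^{2m}-1}{q^2-1}.\]
The natural module of $GL^\eps(m,q)$ has $q^{m-1}\rho_m$ atoms. Those of $Sp(2m,q)$ and $GL(m,q^2)$ have $q^{2m-2}\rho'_m$ atoms.

An orthogonal space $U$ of dimension $m$ has $\sigma(U)$ singular points, say. It has $q^{m-2}\tau(U)/2(q+1)$ elliptic $2$-spaces, where $\tau(U)=q^{m-1}-1$ if $m$ is odd, and $\tau(U)=(q^j-\eta)(q^{j-1}-\eta)$ if $m=2j$ and $U$ has type $\eta$.

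In all remaining geometric cases $4\mid v$ when $p=2$. So $R$ is prime to $p$, and we may ignore powers of $p$ when applying Lemma~\ref{div}(a).

(ii) \emph{$x$ is an atom, or $q=2$ and $x$ is an elliptic $2$-space.} We use the pairs $(y,z)$ such that $x,y,z$ are mutually orthogonal.

For $PSL^\eps(n,q)$ they give $R\mid\rho_{n-1}\rho_{n-2}$, while $v=q^{n-1}\rho_n$. If $n=3$, this contradicts Lemma~\ref{div}(b). If $n\geq4$, then $\eps=+$ by Case (4), and a transvection fixes $q^{n-1}\rho_{n-2}$ atoms. Lemma~\ref{fix} yields
\[q^{2n-2}\leq8\rho_{n-1}\rho_n/\rho_{n-2}^2\leq8(q+1)(q^2+1).\]
So $N=PSL(4,2)\cong A_8$, which has been excluded.

For $PSp(2j,q)$ with $j\geq3$ we get $R\mid\rho'_{j-1}\rho'_{j-2}$ and $v=q^{2j-2}\rho'_j$. A transvection fixes at least $q^{2j-2}\rho'_{j-1}$ atoms. Lemma~\ref{fix} yields $q^{4j-4}\leq8\rho'_j\rho'_{j-2}/\rho'^{\,2}_{j-1}\leq8$, which is absurd.

For $\Omega^\pm(n,2)$ with $n\geq8$, put $\tau_0=\tau(V)$, $\tau_1=\tau(x^\perp)$ and $\tau_2=\tau((x+y)^\perp)$. Then $R\mid\tau_1\tau_2/9$ and $v=2^{n-2}\tau_0/6$. A long root element fixes at least $2^{n-2}\tau_2/6$ points. Lemma~\ref{fix} yields $2^{2n-4}\tau_2^2\leq32\tau_0\tau_1$, which holds only for $\Omega^+(8,2)$. There $R\mid15$ and $v=1120$, against Lemma~\ref{div}(b).

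(iii) \emph{All other subgroups.} These are listed in Table~\ref{tab}. We claim that $R\mid M$ in each row.

In rows 1--9 the point $x$ is a decomposition $V=V_1\oplus\dots\oplus V_t$ with $\dim V_1\geq\dim V_2$, which is orthogonal unless $N$ is linear. Let $I(U)$ denote the isometry group of $U$, or $GL(U)$ in the linear case. Then
\[v=\frac{|I(V)|}{t!\,\prod|I(V_i)|},\]
where $t!$ is omitted if the summands are not isometric. In row 9, $v$ may be half of this number.

\begin{table}[ht]
\caption{Multiples $M$ of $R$}\label{tab}
\renewcommand{\arraystretch}{1.2}
\[\begin{array}{rlll}\hline
&N&\text{type of }H&M\\\hline
1&PSL^\eps&\dim V_i=m_i\geq2&t(t-1)\rho_{m_1}\rho_{m_2}\rho_{m_2-1}\\
2&PSp&\dim V_i=2m_i\geq4&t(t-1)\rho'_{m_1}\rho'_{m_2}\rho'_{m_2-1}\\
3&P\Omega&\sigma(V_i)>0\text{ for all }i&\binom t2(q-1)\sigma(V_1)\sigma(V_2)\\
4&P\Omega&t=2,\ V_2\text{ an elliptic $2$-space},\ q>2&e\,\tau(V_1)\\
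5&PSL^\eps&GL^\eps(1,q)\wr S_t,\ (\eps,q)\neq(-,2)&2et(t-1)(q-\eps)\\
6&PSp&Sp(2,q)\wr S_t,\ t\geq3&et(t-1)(q^2-1)^2\\
7&P\Omega&O^-(2,q)\wr S_t,\ t\geq4,\ q>2&4et(t-1)(q+1)^2\\
8&PSU,\ P\Omega&GU(1,2)\wr S_t,\ O^-(2,2)\wr S_t&3\binom t3\\
9&P\Omega&O(1,p)\wr S_t,\ p\geq5&24\binom t3\\
10&PSL^\eps(2j,q)&GL(j,q^2),\ j\geq3&\rho'_j\rho'_{j-1}\\
11&PSp(2j,q)&GL^\eps(j,q),\ j\geq3&\rho_j\rho_{j-1}\\
12&P\Omega^\pm(2j,q)&GL^\eps(j,q),\ j\geq5&\rho_j\rho_{j-1}\rho_{j-2}\\
13&PSL^\eps&O(n,q),\ q\text{ odd}&(q-1)\sigma(V_0)\\
14&PSL^\eps&Sp(n,q),\ n\geq6&2e(q^n-1)(q^{n-2}-1)\\
15&\text{any}&\text{subfield type, or }GU(n,\sqrt q)&e\,c_0\\
16&&\text{see the text}&|N_x|\,|Out(N)|\\\hline
\end{array}\]
\end{table}

\emph{Rows} 1, 2. Choose an atom $W$ in one summand and two orthogonal atoms $W',W''$ in another; if the dimensions differ, take $W$ in $V_1$. Let $y$ and $z$ arise from $x$ by exchanging $W$ with $W'$ and with $W''$ respectively.

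\emph{Row} 3. For singular vectors $a,a'$ in different summands, let $u(a,a')$ be the root element $w\mapsto w+(w,a)a'-(w,a')a$. Take $y=x^{u(a,a')}$ and $z=x^{u(c,c')}$, where $c,c'$ lie in the same summands as $a,a'$ and $(a,c)(a',c')=1$. There are $M$ choices for $u(a,a')$, and then the number of choices for $u(c,c')$ is a power of $p$.

\emph{Row} 4. Identify $x$ with $V_2$. Let $y$ be an elliptic $2$-space in $V_1$, and let $z$ be the graph of a similarity $x\to y$. We let its multiplier run through a fixed Galois orbit in $GF(q)\setminus\{0,-1\}$. For each $y$ and each multiplier there are $2(q+1)$ similarities.

\emph{Rows} 5--9. Choose two summands, or three in rows 8 and 9. Let $Y$ be the special linear, unitary, symplectic or orthogonal group on their sum. Then $|x^Y|\geq3$. In rows 5, 6, 7, 9 the stabilizer in $H$ of the chosen set of summands induces on $x^Y$ a group of order dividing
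\[4e(q-\eps),\qquad 2e|Sp(2,q)|^2,\qquad 8e(q+1)^2,\qquad 24\]
respectively. Apply Lemma~\ref{div}(a) to the kernel of this action. In row 8 the induced group is a $\{2,3\}$-group, and $|x^Y|$ is $4$ or $40$. The pairs $(y,z)$ in $x^Y$ show that $R$ also divides $\binom t3\cdot3\cdot2$ or $\binom t3\cdot39\cdot38$. Taking the greatest common divisor gives $M$.

\emph{Rows} 10--12. Here $x$ is a pair of conjugate $GF(q^2)$-structures on $V$, or a pair of complementary totally singular subspaces. An atom for the group $GL(j,q^2)$ or $GL^\eps(j,q)$ determines a $2$-dimensional summand $W$ of $V$ together with a complement. We can \emph{reverse} $x$ on $W$, by conjugating the structure or interchanging the two subspaces there, while keeping it on the complement.

In rows 10 and 11, choose orthogonal atoms $W_1,W_2$ and obtain $y,z$ by reversing $x$ on $W_1$ and on $W_2$. In row 12, in order to stay in the $N$-orbit $X$, choose three orthogonal atoms and reverse $x$ on $W_1+W_2$ and on $W_1+W_3$. The three rows have, respectively,
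\[2v=q^{j^2}\prod_{i=1}^j(q^{2i-1}-\eps),\qquad 2v=q^{\binom{j+1}2}\prod_{i=1}^j(q^i+\eps^i),\qquad \gcd(2,j)\,v=q^{\binom j2}\prod_{i=1}^{j-1}(q^i+\eps^i).\]

\emph{Row} 13. Let $V_0$ be the orthogonal $GF(q)$-space defining $x$. There are $M$ transvections $u:w\mapsto w+c(w,a)a$ in $N$ with $a\in V_0$ singular. They have odd order and lie outside $H$, so we take $y=x^u$ and $z=x^{u^{-1}}$. Here $v=|N|/|SO(V_0)|$.

\emph{Row} 14. Let $Y=SL^\eps(4,q)$ act on a $4$-space which is non-degenerate for the symplectic form. Then $N_H(Y)$ induces on $Y$ a group of order dividing $2e|Sp(4,q)|$. So $[H:C_H(Y)]$ divides $M$ up to a power of $p$. Here
\[\gcd(n/2,q-\eps)\,v=q^{n(n-2)/4}(q^3-\eps)(q^5-\eps)\cdots(q^{n-1}-\eps).\]

\emph{Row} 15. Let $N_x$ be defined over $GF(q_0)$, and let $c_0$ be the number of long root elements of its simple (or solvable) classical subgroup. Let $Y$ be a long root $SL(2,q)$ containing a long root $SL(2,q_0)$ of $N_x$. The number of such $Y$ has $p'$-part $c_0/(q_0^2-1)$. Also $|x^Y|\geq3$, and $N_H(Y)$ induces on $Y$ a subgroup of $PGL(2,q_0).e$. So $[H:C_H(Y)]$ divides $M$ up to a power of $p$. Here $v=|N|/|N_x|$, with $|N_x|$ as in~\cite[\S\S4.5, 4.8]{KL}.

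\emph{Row} 16. This row consists of the following subgroups, and the claim is just $R\mid|H|$:
\begin{itemize}
\item the types $GL^\eps(1,q^3)$ and $3^2{:}Q_8$ in $PSL^\eps(3,q)$;
\item $(q\pm1)^2{:}D_8$ and $(q^2+1){:}4$ in $Sp(4,2^e)$;
\item in $P\Omega^+(8,q)$, the type $GL^\eps(3,q)\times GL^\eps(1,q)$, the normalizer of a torus of type $(q^2+1)^2$, and $2^3{\cdot}2^6.PSL(3,2)$ with $p\geq5$.
\end{itemize}

If $G$ contains a triality, $M$ has to be multiplied by $3$ in rows 3, 7 and 8. This does not affect what follows; note that $3\mid v$ for the type $O^+(4,q)\wr S_2$.

It remains to compare $M^*$ with $v$. As a polynomial in $q$ (or $q_0$), $v$ has larger degree than $M^2$, with two exceptions. In row 14 with $n\leq8$, one first removes from $M$ the factor $(q^3-\eps)(q-\eps)$. In row 15 with $n=3$ and $q=q_0^2$, we have $c_0=(q_0^3\mp1)(q_0\pm1)$, and one removes $q_0\pm1$. In both cases all prime factors of the removed number divide $v$, and the degree of $v$ is then larger.

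Direct substitution of the small values of $n$ and $q$ now shows that $(M^*)^2<v-1$, except in the following cases, all of which have a large prime.
\[\begin{array}{l|cccccc}
N&PSU(3,3)&PSU(3,5)&PSL(3,3)&PSL(3,5)&PSL(6,2)&\Omega^+(8,2)\\
\text{row}&5&5,\,16&16&16&14&16\\
v&63&1750&144&4000&13888&44800\\
\text{large prime}&61&53&71&1999&1543&1723
\end{array}\]
So Case (6) does not occur.

\case{7} $n\geq3$ and $H\in\mathcal S$.

First let $n\geq7$, and let $V$ be the fully deleted permutation module for the socle $A_m$ of $H$. If $p=3$, no element of order $3$ of $A_m$ acts quadratically, so $H$ contains no long root element. If $p\neq3$, every element $h$ of order $3$ of $A_m$ has $\dim[V,h]\leq2\lfloor m/3\rfloor$. But $N$ contains an element of order $3$ whose commutator space has dimension at least $2\lfloor(n-1)/2\rfloor$, and even $n$ when $n=8$ or $(n,m)=(10,12)$. As $m=n+1$, or $m=n+2$ and $p\mid m$, this dimension is larger. Both conclusions contradict Lemma~\ref{meet}.

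For every other $H\in\mathcal S$ with $n\geq13$, no non-trivial element of $H\cap PGL(V)$ has an eigenspace of codimension at most $2$, by Guralnick and Saxl~\cite[Theorem 7.1]{GS}. Since $H$ contains the element $g$ of Case (6), we have $n\leq12$.

The subgroups $Sz(q)<Sp(4,q)$, $G_2(q)$ in dimension $6$ or $7$, and ${}^3D_4(q^{1/3})<P\Omega^+(8,q)$ contain no conjugate of $g$. Of the remaining entries in~\cite[Chapter 8]{BHR}, only those below satisfy $|H|^2\geq v-1$ (cf.\ the lists of large subgroups in~\cite{AB} and~\cite{YLLC}). For each we give either a large prime, in brackets, or a multiple $M$ of $\gcd(|H|,(v-1)(v-2))^*$ with $M^2<v-1$.
\[\begin{array}{lll|lll}
N&Soc(H)&&N&Soc(H)&\\\hline
PSL(3,4)&A_6&(11)&PSL(5,3)&M_{11}&5\\
PSU(3,3)&PSL(2,7)&(17)&PSU(5,2)&PSL(2,11)&(1481)\\
PSU(3,5)&PSL(2,7),\ A_6&(107),\ (173)&PSU(6,2)&PSU(4,3),\ M_{22}&(67),\ (1481)\\
PSU(3,5)&A_7&\text{see below}&PSp(6,5)&J_2&7\\
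PSU(3,11)&A_6&45&\Omega(7,3)&Sp(6,2)&(1579)\\
PSL(4,7)&PSU(4,2)&81&\Omega(7,5),\ \Omega(7,7)&Sp(6,2)&42,\ 81\\
PSU(4,3)&A_7,\ PSL(3,4)&35,\ (23)&P\Omega^+(8,3)&\Omega^+(8,2)&(2843)\\
PSU(4,5)&A_7,\ PSU(4,2)&7,\ 12&P\Omega^+(8,5),\ P\Omega^+(8,7)&\Omega^+(8,2)&42,\ 729\\
PSp(4,5)&A_6&9&PSU(9,2)&J_3&323\\
PSp(4,7)&A_7&9&\Omega^-(10,2)&M_{12}&11
\end{array}\]
Only $N=PSU(3,5)$ with $N_x=A_7$ and $v=50$ is left. Here $k\in\{4,5,6,8\}$. As $49\nmid|H|$, we must have $k=8$. The derived design is then the unique affine plane of order $7$. Its automorphism group $AGL(2,7)$ has order prime to $5$, and so it cannot contain $A_7$. This completes the proof of Theorem~\ref{main}.

\end{document}
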